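# Classification of tight regular polytopes of every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular polytope of type $\{p_1,\dots,p_m\}$ is *tight* if it has exactly $2p_1\cdots p_m$ flags, the least possible number. Cunningham and Pellicer classified the tight regular polytopes of rank 3. We classify them up to isomorphism in every rank, orientable or not. They correspond bijectively to sequences of tight regular polyhedra in which consecutive terms satisfy explicit arithmetic conditions. We deduce which Schläfli symbols belong to tight regular polytopes, and which belong to non-orientable ones.

## 1. Introduction

All polytopes are finite abstract polytopes. A polytope of type $\{p_1,\dots,p_m\}$ has rank $m+1$, and every $p_i\ge2$.

### Previous results

Tight polytopes were introduced by Conder [1] and studied further by Cunningham [3]. The strongest results we know of on tight regular polytopes are the following.

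**(K1)** (Conder and Cunningham [2, Theorem 1.1].) A tight *orientably* regular polytope of type $\{p_1,\dots,p_m\}$ exists if and only if every entry adjacent to an odd entry $p_i$ is an even divisor of $2p_i$.

**(K2)** (Cunningham and Pellicer [4].) The tight regular *polyhedra* are classified up to isomorphism. The main theorem of [4] says that the only types not covered by (K1) are $\{4,q\}$ and $\{q,4\}$ with $q$ an odd multiple of 3. By [4, Theorem 5.10], the non-orientable polyhedra are, up to duality:

- one of type $\{4,q\}$ for each odd multiple $q$ of 3;
- two of type $\{4,q\}$ for each even multiple $q$ of 3;
- one of type $\{4k,q\}$ for each odd $k>1$ and each $q\equiv6\pmod{12}$.

In higher rank, non-orientable examples such as $\{4,3,4\}$ and $\{3,6,3,4\}$ appear in [1]. The recent paper [6] extends tightness to hypertopes. It gives constructions, and it derives necessary conditions for regularity from the rank 3 theorem. To our knowledge, neither the tight regular polytopes nor their Schläfli symbols had been determined in any rank above 3.

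### New results: Schläfli symbols

Let $m\ge2$, and put $p_0=p_{m+1}=2$.

**Theorem 1.** *A tight regular polytope of type $\{p_1,\dots,p_m\}$ exists if and only if, for every odd entry $p_i$ and each $\delta\in\{1,-1\}$, one of the following holds:*

*(a) $p_{i+\delta}$ is an even divisor of $2p_i$;*

*(b) $3\mid p_i$, $p_{i+\delta}=4$ and $p_{i+2\delta}=2$.*

*If no two adjacent entries among $p_1,\dots,p_m$ are both even, the polytope is unique.*

The case $m=2$ is the main theorem of [4]. In higher rank it is not enough to test adjacent pairs. For example, $\{3,4,r\}$ occurs only for $r=2$.

**Theorem 2.** *A tight non-orientably regular polytope of type $\{p_1,\dots,p_m\}$ exists if and only if the condition of Theorem 1 holds and, possibly after reversing the symbol, some $i$ with $1\le i\le m-1$ satisfies one of the following:*

*(I) $p_{i-1}=2$, $p_i=4$, $3\mid p_{i+1}$, and $p_{i+2}$ is even;*

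*(II) $p_i\equiv4\pmod 8$, $p_{i+1}\equiv6\pmod{12}$, $p_{i-1}$ is an even divisor of $p_i/2$, and $p_{i+2}$ is an even divisor of $p_{i+1}$.*

### New results: the classification

We identify a regular polytope with its string C-group $G=\langle\rho_0,\dots,\rho_m\rangle$ [7, Theorem 2E11]. Thus the $\rho_i$ are involutions, $\rho_i$ and $\rho_j$ commute when $|i-j|\ge2$, and
$$\langle\rho_i:i\in I\rangle\cap\langle\rho_i:i\in J\rangle=\langle\rho_i:i\in I\cap J\rangle\quad\text{for all }I,J.$$
The order of $\rho_{i-1}\rho_i$ is $p_i$, and $G$ is tight if $|G|=2p_1\cdots p_m$. It is orientable if all its relators have even length. Isomorphisms preserve the ordered generators, and the dual $G^*$ is obtained by reversing them. We write $g^h=h^{-1}gh$.

We need two families of rank 3 groups $\langle a,b,c\rangle$. Put $x=(ab)^2$ and $y=(bc)^2$. For an integer $p$, put $\bar p=p/\gcd(p,2)$.

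**The groups $O(p,q;u,v)$.** Let $\{p,q\}$ satisfy the condition in (K1). If $p$ and $q$ are even, let $(u,v)\in\mathbb Z_{\bar p}\times\mathbb Z_{\bar q}$ be any solution of
$$\bar qu\equiv uv\equiv u(u-2)\equiv0\pmod{\bar p},\qquad \bar pv\equiv uv\equiv v(v-2)\equiv0\pmod{\bar q}.\tag{1}$$
The conditions on $\bar qu$ and $\bar pv$ make the others independent of representatives. If $p$ is odd, let $(u,v)=(0,2)$. If $q$ is odd, let $(u,v)=(2,0)$. These pairs also satisfy (1).

Define $O(p,q;u,v)$ as the quotient of the Coxeter group $[p,q]$ by
$$xy=yx,\qquad x^c=x^{1-u}y^v,\qquad y^a=x^uy^{1-v}.\tag{2}$$
Its dual is $O(q,p;v,u)$.

**The groups $H(p,q;\varepsilon)$.** Let $p=4k$ with $k$ odd, let $3\mid q$, and let $\varepsilon\in\{0,1\}$. If $\varepsilon=1$, we require $q$ to be even. If $k>1$, we require $\varepsilon=1$ and $q\equiv2\pmod4$.

Let $N=\{1,f_1,f_2,f_3\}\times\langle e\rangle$ be the product of a Klein four-group and a cyclic group of order $k$. The dihedral group $\langle b,c\rangle$ of order $2q$ acts on $N$ by
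$$b:\ f_1\leftrightarrow f_2,\ \ e\mapsto e^{-1};\qquad c:\ f_2\leftrightarrow f_3,\ \ e\mapsto e.$$
Put $\zeta=1$ if $\varepsilon=0$, and $\zeta=(bc)^{q/2}$ if $\varepsilon=1$. Define
$$H(p,q;\varepsilon)=N\rtimes\langle b,c\rangle,\qquad a=f_1e\zeta .$$
We write $H^*(q,p;\varepsilon)$ for its dual, so that the first two arguments always give the type.

Section 3 shows that the groups $O$, $H$ and $H^*$ list the tight regular polyhedra without repetition. Call a pair $(K,L)$ of them *compatible* if some tight regular 4-polytope has facet $K$ and vertex-figure $L$.

**Theorem 3.** *Let $m\ge 2$.*

*(a) Put $W_i=\langle\rho_{i-1},\rho_i,\rho_{i+1}\rangle$. The map $G\mapsto(W_1,\dots,W_{m-1})$ is a bijection between:*

- *isomorphism classes of tight regular polytopes of type $\{p_1,\dots,p_m\}$, and*
- *sequences of tight regular polyhedra in which $W_i$ has type $\{p_i,p_{i+1}\}$ and every pair $(W_i,W_{i+1})$ is compatible.*

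*The Coxeter relations and the relations of the $W_i$ present $G$. In particular, $G$ is orientable if and only if every $W_i$ is.*

*(b) Compatibility is given by the table below. The three omitted cases follow by duality, since $(K,L)$ is compatible if and only if $(L^*,K^*)$ is.*

| Row | $K$ | $L$ | Compatible if and only if |
|---|---|---|---|
| 1 | $O(p,q;u,v)$ | $O(q,r;s,t)$ | $us\equiv0\pmod{\bar p}$ and $vt\equiv0\pmod{\bar r}$ |
| 2 | $H(p,q;\varepsilon)$ | $O(q,r;s,t)$ | $r$ is even, $s\equiv0\pmod 3$, and $(\dagger)$ holds if $\varepsilon=1$ |
| 3 | $H(p,q;\varepsilon)$ | $H(q,r;\eta)$ | $\varepsilon=0$ |
| 4 | $H(p,q;\varepsilon)$ | $H^*(q,r;\eta)$ | ($p=4$ or $\eta=0$) and ($r=4$ or $\varepsilon=0$) |
| 5 | $O(p,q;u,v)$ | $H(q,r;\eta)$ | $p$ is an even divisor of $q/2$, and $(u,v)=(2,0)$ |
| 6 | $H^*(p,q;\varepsilon)$ | $H(q,r;\eta)$ | never |

*Here $(\dagger)$ means: either $4\mid q$ and $tq/4\equiv0\pmod{\bar r}$, or else $q\equiv2\pmod4$, $r\mid q$ and $(s,t)=(0,2)$.*

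Parameters are always compared as residues. For instance, $O(2,4;2,0)=O(2,4;0,0)$.

From earlier work on tight polytopes, the proofs use only the case $m=2$ of (K1) and the list in (K2).

## 2. Gluing tight polytopes

Write $G_{[i,j]}=\langle\rho_i,\dots,\rho_j\rangle$. We use a standard criterion [7, Proposition 2E16(a)]. Suppose $G$ is generated by involutions $\rho_0,\dots,\rho_m$ with non-adjacent generators commuting. If $G_{[0,m-1]}$ and $G_{[1,m]}$ are string C-groups whose intersection is $G_{[1,m-1]}$, then $G$ is a string C-group.

The first lemma is well known (see [1, 3]).

**Lemma 4.** *Let $G$ be a tight string C-group with $m\ge2$. Then every $G_{[i,j]}$ is tight, and*
$$G=\langle\rho_0\rho_1\rangle\, G_{[1,m]}=G_{[0,m-1]}\,\langle\rho_{m-1}\rho_m\rangle=G_{[0,m-1]}\,G_{[1,m]}.$$
*The factors may be taken in either order.*

*Proof.* In any string C-group, $\langle\rho_0\rho_1\rangle\cap G_{[1,m]}=1$. Hence $|G|\ge p_1|G_{[1,m]}|$, and by induction $|G|\ge2p_1\cdots p_m$. If equality holds, then $G_{[1,m]}$ is tight and the first factorization holds. Duality and induction give the second factorization and the tightness of every $G_{[i,j]}$. The third product has $|G_{[0,m-1]}||G_{[1,m]}|/|G_{[1,m-1]}|=|G|$ elements. Taking inverses reverses the factors. ∎

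Now let $m\ge3$. Let $K=\langle\rho_0,\dots,\rho_{m-1}\rangle$ and $L=\langle\rho_1,\dots,\rho_m\rangle$ be tight string C-groups with a common subgroup $M=\langle\rho_1,\dots,\rho_{m-1}\rangle$. An *amalgam* is a tight string C-group $G$ with $G_{[0,m-1]}\cong K$ and $G_{[1,m]}\cong L$. Put
$$a=\rho_0,\quad d=\rho_m,\quad K_0=\langle\rho_0,\dots,\rho_{m-2}\rangle,\quad L_0=\langle\rho_2,\dots,\rho_m\rangle .$$
By Lemma 4, $K=K_0M$ and $L=ML_0$.

Let $\Omega$ be the set of symbols $g*h$ with $g\in K$ and $h\in L$, subject to $g\mu*h=g*\mu h$ for $\mu\in M$. Its size is $|K||L|/|M|=2p_1\cdots p_m$. The group $K$ acts freely on the left, $L$ acts freely on the right, and the two actions commute.

Every element of $\Omega$ can be written with $g\in K_0$. It can also be written with $h\in L_0$. Define involutions $D$ and $A$ of $\Omega$ by
$$D(g*h)=g*dh\quad(g\in K_0),\qquad A(g*h)=ga*h\quad(h\in L_0).$$
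They are well defined because $d$ centralizes $K_0\cap M=\langle\rho_1,\dots,\rho_{m-2}\rangle$ and $a$ centralizes $L_0\cap M=\langle\rho_2,\dots,\rho_{m-1}\rangle$.

**Lemma 5.** *Let $R\subseteq M$ satisfy $M=(K_0\cap M)\,R\,(L_0\cap M)$. An amalgam exists if and only if*
$$AD(\mu*1)=DA(\mu*1)\quad\text{for all }\mu\in R.\tag{3}$$
*It is then presented by the relations of $K$, those of $L$, and $(ad)^2=1$. In particular it is unique.*

The proof is a two-sided form of van der Waerden's permutation method [8], as in the usual construction of Hecke algebras. Uniqueness statements of this kind are known (see [7, Section 4E] and [5, Section 2.4]). What matters here is the criterion for existence.

*Proof.* Suppose $G$ is an amalgam. By Lemma 4, $g*h\mapsto gh$ is a bijection $\Omega\to G$. It turns $D$ into left multiplication by $d$ and $A$ into right multiplication by $a$. So (3) holds.

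In the group with the stated presentation, the image of $\Omega$ is $KL=K_0L$. This set is stable under left multiplication by $K$ and by $d$, so it is the whole group. That group therefore has order at most $|\Omega|=|G|$. Since it maps onto $G$, it equals $G$.

Conversely, assume (3). The map $D$ commutes with the right action of $L$ and the left action of $K_0$. The map $A$ commutes with the left action of $K$ and the right action of $L_0$. So the set where $AD$ and $DA$ agree is stable under $K_0$ on the left and $L_0$ on the right. Since $\Omega=K_0(R*1)L_0$, we get $AD=DA$.

Let $G$ be the permutation group generated by $D$ and the left action of $K$. Let $\widetilde G$ be generated by $A$ and the right action of $L$. These two groups centralize each other.

The subgroup $\langle M,D\rangle$ of $G$ acts on $1*L$ as $L$ acts on itself by left multiplication. It follows that $G$ is transitive, and likewise so is $\widetilde G$. The centralizer of a transitive group acts freely. Hence $G$ acts regularly, and $|G|=|\Omega|$.

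In particular $\langle M,D\rangle$ acts faithfully on $1*L$, so it is a copy of $L$ with $D$ in the role of $d$. The orbits of $1*1$ under $K$ and under this copy of $L$ are $K*1$ and $1*L$. They meet in $M*1$, so the two subgroups meet in $M$. Finally, $D$ commutes with $K_0$. By the criterion above, $G$ is an amalgam. ∎

**Proof of Theorem 3(a).** By Lemma 4, every tight regular polytope gives a compatible sequence. For the other claims we use induction on $m$. The case $m=2$ is trivial. The case $m=3$ follows from the definition of compatibility and Lemma 5.

Let $m\ge4$, and let $(W_1,\dots,W_{m-1})$ be a compatible sequence. By induction, $(W_1,\dots,W_{m-2})$ and $(W_2,\dots,W_{m-1})$ come from unique tight groups $K$ and $L$. The vertex-figure of $K$ and the facet of $L$ both have the sequence $(W_2,\dots,W_{m-2})$. By induction they are the same tight group $M$.

Since $M$ has rank at least 3, Lemma 4 gives $M=(K_0\cap M)(L_0\cap M)$. We may therefore take $R=\{1\}$ in Lemma 5, and
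$$AD(1*1)=a*d=DA(1*1).$$
So the amalgam exists, is unique, and has the claimed presentation. ∎

## 3. Rank 3

This section puts the classification of [4] into the form we need.

**Proposition 6.** *The groups $O(p,q;u,v)$ list the tight orientably regular polyhedra without repetition. With $z=x^uy^{-v}$, they satisfy*
$$y^a=zy,\qquad x^c=xz^{-1}.\tag{4}$$

*Proof.* In $O(p,q;u,v)$, the subgroup $\langle x,y\rangle$ is normal and has order at most $\bar p\bar q$. The quotient has order at most 8, and at most 4 if $p$ or $q$ is odd. Hence $|O(p,q;u,v)|\le2pq$.

*Every polyhedron is on the list.* Let $\langle a,b,c\rangle$ be tight and orientable of type $\{p,q\}$. Put $\sigma=ab$ and $\tau=bc$. The rotation subgroup has order $pq$, and $\langle\sigma\rangle\cap\langle\tau\rangle=1$. So $\tau^{-1}\sigma=\sigma^i\tau^j$ for some $i,j$.

As in [4, Section 3], conjugating by $b$ and inverting gives $\sigma\tau^{-1}=\tau^j\sigma^i$. Therefore
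$$\tau^{-1}\sigma^{i+1}=\sigma^i\tau^j\sigma^i=\sigma^{i+1}\tau^{-1},\qquad \sigma\tau^{j-1}=\tau^j\sigma^i\tau^j=\tau^{j-1}\sigma .$$
So $\sigma^{i+1}$ and $\tau^{j-1}$ are central in the rotation subgroup. They are inverted by $b$, and hence also by $a$ and $c$. The same holds for
$$z:=\sigma^{i+1}\tau^{j-1}=(\sigma\tau^{-1})^2=(abcb)^2 .$$
Cancelling letters gives $zy=y^a$ and $xz^{-1}=xz^b=x^c$, which is (4). Then $y^\sigma=z^{-1}y^{-1}$, so $y^{\sigma^2}=y$. Thus $x$ and $y$ commute.

Suppose $\sigma^{i+1}\notin\langle x\rangle$. Then $\sigma\in\langle x,\sigma^{i+1}\rangle$ commutes with $y$, so $z=y^{-2}$. This forces $\sigma^{i+1}\in\langle\sigma\rangle\cap\langle\tau\rangle=1$, a contradiction. Hence $\sigma^{i+1}=x^u$ for some $u$, and dually $\tau^{j-1}=y^{-v}$ for some $v$. This proves (2). The pair $(u,v)$ is unique because $\langle x\rangle\cap\langle y\rangle=1$.

The equations $(x^c)^{\bar p}=(y^a)^{\bar q}=1$, $(x^u)^c=x^{-u}$ and $(y^v)^a=y^{-v}$ now give (1). If $p$ is odd, then $\sigma\in\langle x\rangle$ commutes with $y$, so $z=y^{-2}$ and $(u,v)=(0,2)$. The case of odd $q$ is dual. By the order bound, the group is $O(p,q;u,v)$.

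*Every listed group is a polyhedron.* If $p$ or $q$ is odd, this follows from (K1) and the previous step. So let $p$ and $q$ be even, and assume (1).

Let $B=\langle x\rangle\times\langle y\rangle\cong\mathbb Z_{\bar p}\times\mathbb Z_{\bar q}$, and let $E=B\rtimes\langle b\rangle$, where the involution $b$ inverts $B$. Put $z=x^uy^{-v}$. By (1), the assignments
$$\alpha:(x,y,b)\mapsto(x^{-1},\,zy,\,xb),\qquad \gamma:(x,y,b)\mapsto(xz^{-1},\,y^{-1},\,y^{-1}b)$$
define endomorphisms of $E$ that invert $z$. Hence $\alpha^2=\gamma^2=1$. Both $\alpha\gamma$ and $\gamma\alpha$ send $(x,y,b)$ to $(x^{-1}z,\ z^{-1}y^{-1},\ xz^{-1}y^{-1}b)$.

Form $E\rtimes(\langle a\rangle\times\langle c\rangle)$, with involutions $a$ and $c$ acting as $\alpha$ and $\gamma$. This group has order $2pq$ and satisfies $(ab)^2=x$, $(bc)^2=y$ and (2). Its quotient by $B$ is $C_2^3$, so it is orientable and has type $\{p,q\}$. Finally,
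$$\langle a,b\rangle\cap\langle b,c\rangle=\langle x,b\rangle\cap\langle y,b\rangle=\langle b\rangle.\qquad∎$$

**Proposition 7.** *The groups $H(p,q;\varepsilon)$ and their duals list the tight non-orientably regular polyhedra without repetition. In $H(p,q;\varepsilon)$ we have $x=f_3e^2$, and $N$ is generated by the $\langle b,c\rangle$-conjugates of $x$.*

*Proof.* The element $\zeta$ is central in $\langle b,c\rangle$, has square 1, fixes each $f_i$, and inverts $e$. So $a$ is an involution commuting with $c$, and
$$x=aa^b=f_1e\zeta\,f_2e^{-1}\zeta=f_3e^2 .$$
This element has order $2k$, so $ab$ has order $4k=p$. The elements $x$ and $x^c$ generate $N$, so $a,b,c$ generate the whole group, which has order $2pq$.

We have $N=\langle x\rangle\cup\langle x\rangle f_1e$. So $\langle a,b\rangle$, which has order $2p$, is transitive on the $p$ left cosets of $\langle b,c\rangle$. Hence $\langle a,b\rangle\cap\langle b,c\rangle=\langle b\rangle$, and the group is a tight string C-group. Since $y$ permutes the $f_i$ cyclically, $x$ and $y$ do not commute. By Proposition 6 the group is non-orientable.

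The generator $a$ lies in the normal closure $N$ of $x$ exactly when $\varepsilon=0$. So different values of $\varepsilon$ give different polyhedra. Also, $H(p,q;\varepsilon)$ has $p=4$ or $q\equiv2\pmod4$, whereas a group $H^*$ of type $\{p,q\}$ has $3\mid p$ and $4\mid q$. So there are no repetitions. The number of groups of each type agrees with (K2), so the list is complete. ∎

## 4. Rank 4: proof of Theorem 3(b)

Let $K=\langle a,b,c\rangle$ and $L=\langle b,c,d\rangle$ have types $\{p,q\}$ and $\{q,r\}$. Put $w=(cd)^2$. In the notation of Section 2,
$$M=\langle b,c\rangle,\qquad K_0=\langle a,b\rangle,\qquad L_0=\langle c,d\rangle.$$
Since $M=\langle b\rangle\langle y\rangle\langle c\rangle$, we may take $R=\langle y\rangle$ in Lemma 5. When $L=O(q,r;s,t)$, the relations (2) read
$$yw=wy,\qquad y^d=y^{1-s}w^t,\qquad w^b=y^sw^{1-t}.\tag{5}$$

### Row 1

From (2) and (5),
$$DA(y^i*1)=a\,x^{ui}\,y^{(1-v)(1-s)i}*w^{t(1-v)i}\,d,$$
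$$AD(y^i*1)=a\,x^{u(1-s)i}\,y^{(1-v)(1-s)i}*w^{ti}\,d .$$
Cancel $a$ on the left and $d$ on the right. By Lemma 4 and counting, each element of $\Omega$ has a unique expression $g\mu*h$ with $g\in\langle ab\rangle$, $\mu\in M$ and $h\in\langle cd\rangle$. So (3) holds if and only if $x^{us}=1$ and $w^{vt}=1$.

### Rows 2, 3 and 4

**Lemma 8.** *Let $K=H(p,q;\varepsilon)$. Then $(K,L)$ is compatible if and only if all of the following hold:*

*(i) $b\mapsto(1\,2)$, $c\mapsto(2\,3)$, $d\mapsto1$ defines a homomorphism $L\to S_3$;*

*(ii) if $p>4$, then $b\mapsto-1$, $c\mapsto1$, $d\mapsto1$ defines a homomorphism $L\to\{\pm1\}$;*

*(iii) $\zeta$ commutes with $d$ in $L$.*

*Proof.* Conditions (i) and (ii) say exactly that the action of $M$ on $N$ extends to $L$ with $d$ acting trivially.

If (i)–(iii) hold, form $N\rtimes L$. It has order $2pqr$ and contains $K=N\rtimes M$, with $K\cap L=M$. Moreover $d$ commutes with $a=f_1e\zeta$. So $N\rtimes L$ is an amalgam.

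Conversely, let $G$ be an amalgam. Since $L=\langle c,d\rangle M$ and $\langle c,d\rangle$ centralizes $a$, the set of $L$-conjugates of $a$ equals the set $S$ of $M$-conjugates of $a$.

We have $S\subseteq N\zeta$, so products of two elements of $S$ lie in $N$. These products include $x=aa^b$ and its $M$-conjugates, so they generate $N$. Thus $L$ normalizes $N$. As $N\cap L=N\cap M=1$, we get $G=N\rtimes L$.

Reducing $ad=da$ modulo $N$ gives (iii). Hence $d$ centralizes $a\zeta=f_1e$ as well as $x$. These two elements generate $N$, which gives (i) and (ii). ∎

Condition (i) forces $r$ to be even, because $cd$ maps to an involution.

**Row 2.** Let $L=O(q,r;s,t)$. Checking the Coxeter relations and (5) shows that (i) holds exactly when $r$ is even and $3\mid s$. The same check shows that (ii) always holds, since $p>4$ implies that $q$ is even. Condition (iii) is trivial if $\varepsilon=0$.

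So let $\varepsilon=1$ and let $r$ be even. Put $z=y^sw^{-t}$, so that $y^d=yz^{-1}$ and $w^b=zw$.

Suppose $4\mid q$. Then $\zeta=y^{q/4}$, and (iii) says $z^{q/4}=1$. By (1), $s$ is even, so $y^{sq/4}=1$. Thus (iii) is equivalent to $tq/4\equiv0\pmod{\bar r}$.

Suppose instead that $\bar q=2h-1$ is odd. Then $\zeta=y^{h-1}bc$. Since $(bc)^d=bw^{-1}c=z^{-1}w^{-1}bc$, we get $\zeta^d=z^{-h}w^{-1}\zeta$. So (iii) is equivalent to
$$sh\equiv0\pmod{\bar q},\qquad th\equiv1\pmod{\bar r}.$$
The first congruence means $s=0$. The second makes $t$ a unit, so $\bar r\mid\bar q$ by (1). Then $2h\equiv1\pmod{\bar r}$, and so $t=2$. Conversely, if $\bar r\mid\bar q$, then $(s,t)=(0,2)$ satisfies both congruences. This proves that (iii) is equivalent to $(\dagger)$.

In the next two rows, primes mark the data defining $L$.

**Row 3.** Let $L=H(q,r;\eta)=N'\rtimes\langle c,d\rangle$, with $q=4k'$ and $b=f_1'e'\zeta'$. Since $3\mid q$, we have $3\mid k'$.

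Kill the $f_i'$, and map $\langle c,d\rangle$ to $\{\pm1\}$ by its action on $e'$. This maps $L$ onto a dihedral group of order $2k'$. It kills $d$ and sends $b,c$ to generating reflections. So (i) holds.

If $\varepsilon=0$, then $p=4$, and (ii) and (iii) are trivial. If $\varepsilon=1$, then $\zeta=y^{k'}=f_3'$. Since $d$ conjugates this element to $f_2'$, condition (iii) fails.

**Row 4.** Let $L=H^*(q,r;\eta)=N'\rtimes M$, with $d=f_1'e'\zeta'$. The composite $L\to M\to S_3$ kills $\zeta'$ and hence $d$. So (i) holds.

The subgroup $N'$ is the normal closure of the commutator $w$. So every homomorphism $L\to\{\pm1\}$ factors through $M$. If $p>4$, then $q/2$ is odd, and the character $b\mapsto-1$, $c\mapsto1$ of $M$ sends $(bc)^{q/2}$ to $-1$. Hence (ii) holds if and only if $p=4$ or $\eta=0$.

Finally, $\zeta$ commutes with $f_1'$ and $\zeta'$. So (iii) holds if $\varepsilon=0$ or $r=4$. If $\varepsilon=1$ and $r>4$, then $\zeta=\zeta'$ inverts $e'$, which has odd order greater than 1. So (iii) fails.

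### Rows 5 and 6

Now let $L=H(q,r;\eta)$ with $q=4k$, and use unprimed letters for the data defining $L$. Thus
$$b=f_1e\zeta,\qquad y=f_3e^2,\qquad\zeta\in\langle cd\rangle,$$
and $d$ swaps $f_2,f_3$ and fixes $e$.

**Row 5.** Let $K=O(p,q;u,v)$. Since $4\mid q$, (K1) shows that $p$ is even, and (1) shows that $v$ is even. Choose an even $j$ with $2j\equiv1\pmod k$. Then $e=y^j$ and $f_1=y^{-j}b\zeta$. Therefore, in $L$,
$$dy^i=\begin{cases}y^i\,d&\text{if }i\text{ is even},\\ y^i\,(y^{-j}b)\,\zeta d&\text{if }i\text{ is odd}.\end{cases}$$
We have $A(y^i*1)=ax^{ui}*y^{(1-v)i}$, and $(1-v)i$ has the same parity as $i$. For even $i$, both sides of (3) therefore equal $y^ia*d$. For odd $i$,
$$DA(y^i*1)=y^i\,a\,(y^{-j}b)*\zeta d,\qquad AD(y^i*1)=y^i\,(y^{-j}b)\,a*\zeta d .$$
So the pair is compatible if and only if $a$ commutes with $y^{-j}b$ in $K$.

By (4), $(y^{-j}b)^a=z^{-j}x\,y^{-j}b$, where $z=x^uy^{-v}$. So the condition is $z^j=x$, that is,
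$$uj\equiv1\pmod{\bar p},\qquad vj\equiv0\pmod{2k}.$$
As $v$ is even and $j$ is coprime to $k$, the second congruence means $v=0$. The first forces $\bar p$ to be odd and $u$ to be a unit. By (1), $2ku\equiv0\pmod{\bar p}$, so $\bar p\mid k$, and then $u=2$. Conversely, if $\bar p\mid k$, then $(u,v)=(2,0)$ satisfies both congruences. For even $p$, the condition $\bar p\mid k$ is the same as $p\mid q/2$.

**Row 6.** Let $K=H^*(p,q;\varepsilon)=N'\rtimes\langle a,b\rangle$, with primes marking its data. Then $c=f_1'e'\zeta'$, the generator $a$ swaps $f_2',f_3'$, and $f_3'=y^k=f_3$.

Suppose an amalgam $G$ exists, and let $T$ be the largest normal subgroup of $G$ contained in $K$. We have $G=\langle cd\rangle K$, and $a\in K$ commutes with $cd$. So $a$ fixes every left coset of $K$, which means $a\in T$.

Hence $T$ contains $f_2'(f_2')^a=f_1'$. It therefore contains the conjugate $f_3'=f_3$, and so also $f_1$. As $e\in\langle y\rangle\le K$, we obtain
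$$\zeta=e^{-1}f_1b\in K\cap\langle cd\rangle=1 .$$
So $\eta=0$, $k=1$ and $e=e'=1$. Then $b=f_1\in T$, so $\zeta'\in\langle a,b\rangle\le T$, and so $c=f_1'\zeta'\in T$. Therefore $w=cc^d\in T\cap\langle cd\rangle=1$. This contradicts $3\mid r$.

This completes the proof of Theorem 3. ∎

## 5. Schläfli symbols

If $G$ is tight of type $\{p_1,\dots,p_m\}$, then $C_2\times G\times C_2$ is tight of type $\{p_0,\dots,p_{m+1}\}$. We may therefore work with compatible sequences $(W_0,\dots,W_m)$, where $W_i$ has type $\{p_i,p_{i+1}\}$. Conversely, deleting the two end terms of such a sequence gives a polytope of type $\{p_1,\dots,p_m\}$. The end terms have an entry 2, so they are always orientable.

We will use the following consequence of the table:
$$\text{if }W_i=H(4,p_{i+1};\varepsilon),\text{ then }p_{i-1}=2.\tag{6}$$
Indeed, $W_{i-1}$ has type $\{p_{i-1},4\}$. It is not a group $H$, since $3\nmid4$, and it is not a group $H^*$, by row 6. So row 5 applies and gives $p_{i-1}=2$.

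**Proof of Theorem 1.** For necessity, let $p_i$ be odd. By duality we may take $\delta=-1$. If $W_{i-1}$ is orientable, then (a) holds. Otherwise $W_{i-1}=H(4,p_i;0)$, and (b) follows from (6).

For sufficiency, define the *standard sequence* $(S_0,\dots,S_m)$ as follows. If $p_i$ and $p_{i+1}$ are even, let $S_i=O(p_i,p_{i+1};0,0)$. Otherwise let $S_i$ be the unique tight regular polyhedron of type $\{p_i,p_{i+1}\}$, which exists by (a) or (b). Consider consecutive terms $K,L$, of types $\{p,q\}$ and $\{q,r\}$.

Suppose both are orientable, with parameters $(u,v)$ and $(s,t)$. Then $u\ne0$ only if $q$ is odd, and $s\ne0$ only if $r$ is odd. These cannot both happen. Dually, $v=0$ or $t=0$. So row 1 holds.

Otherwise, by duality, we may assume that $K$ is non-orientable. There are two cases.

- $K=H(4,q;0)$ with $q$ odd. Then $L=O(q,r;0,2)$ with $r$ even, or $L=H^*(q,4;0)$. Row 2 or row 4 gives compatibility.
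- $K=H^*(p,4;0)$ with $p$ odd. Then $r=2$ by (b), and the dual of row 5 gives compatibility.

Theorem 3 now yields the polytope. If no two adjacent entries are both even, each of $W_1,\dots,W_{m-1}$ is determined by its type. The polytope is then unique. ∎

**Proof of Theorem 2.** Suppose $G$ is non-orientable. By Theorem 3, some $W_i$ is non-orientable.

Assume first that some term of the sequence of $G$ or of $G^*$ has the form $W_i=H(4,p_{i+1};\varepsilon)$. Then $p_{i-1}=2$ by (6), and $p_{i+2}$ is even by Lemma 8(i). This is (I).

Otherwise every non-orientable term has $k>1$ and $\varepsilon=1$. After dualizing if necessary, some $W_i$ equals $H(p_i,p_{i+1};1)$, with $p_i\equiv4\pmod8$ and $p_{i+1}\equiv6\pmod{12}$. Rows 3, 4 and 6 show that both neighbours of $W_i$ are orientable. Rows 5 and 2 then give (II).

Conversely, assume the stated conditions and take the standard sequence. If it has a non-orientable term, we are done. So assume that all its terms are orientable.

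In case (I), $p_{i+1}$ is then even. Replace $S_i$ by $H(4,p_{i+1};0)$. Its neighbours are $O(2,4;0,0)$ and $O(p_{i+1},p_{i+2};0,0)$. The new sequence is compatible by rows 5 and 2.

In case (II), replace $S_{i-1},S_i,S_{i+1}$ by
$$O(p_{i-1},p_i;2,0),\qquad H(p_i,p_{i+1};1),\qquad O(p_{i+1},p_{i+2};0,2).$$
The divisibility conditions in (II) show that these parameters satisfy (1). The two inner pairs are compatible by rows 5 and 2.

If $S_{i-2}$ exists, its first parameter is 0, because $p_{i-1}$ is even. The term after it has second parameter 0. So row 1 holds for this pair. The dual argument handles $S_{i+2}$.

In both cases Theorem 3 gives a non-orientable polytope. ∎

## 6. Counting

Theorem 3 reduces the enumeration for any type to counting paths in an explicit finite directed graph.

For example, the polyhedra of type $\{4,6\}$ are $O(4,6;0,0)$, $H(4,6;0)$ and $H(4,6;1)$. This gives nine candidate pairs for the type $\{4,6,4\}$. Only $\big(H(4,6;1),\,O(6,4;0,0)\big)$ and its dual fail. So there are exactly seven tight regular polytopes of this type, and six of them are non-orientable.

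For constant symbols there is a closed formula in every rank. Define $\lambda_0=1$, $\lambda_1=3$ and $\lambda_{j+1}=2\lambda_j+\lambda_{j-1}$.

**Corollary 9.** *Let $p=2^\beta p'$, where $\beta\ge1$ and $p'$ is odd with $\omega$ distinct prime divisors. The number of tight regular polytopes of rank $n\ge3$ and type $\{p,\dots,p\}$ is*
$$\lambda_{n-2}^{\,\omega}\ \ \text{if }\beta\le2,\qquad 4^{n-2}\lambda_{n-2}^{\,\omega}\ \ \text{if }\beta=3,\qquad 4^{n-2}\lambda_{n-2}^{\,\omega+1}\ \ \text{if }\beta\ge4 .$$

*Proof.* No group $H$ or $H^*$ has type $\{p,p\}$. By (1) and row 1, we must count sequences of $n-2$ pairs $(u_i,v_i)$ modulo $p/2$ with
$$u_i(u_i-2)=v_i(v_i-2)=u_iv_i=u_iu_{i+1}=v_iv_{i+1}=0 .$$
By the Chinese remainder theorem, the count is multiplicative over the prime powers in $p/2$.

Modulo an odd prime power, each pair is $(0,0)$, $(2,0)$ or $(0,2)$, and a nonzero pair cannot be repeated immediately. A sequence has three continuations if it ends in $(0,0)$, and two otherwise. So the number of sequences of length $j$ is $\lambda_j$.

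Modulo 2, all entries vanish. Modulo 4, each entry may be 0 or 2 independently, which gives $4^{n-2}$ sequences.

Modulo $2^\alpha$ with $\alpha\ge3$, each entry lies in $\{0,2^{\alpha-1}\}$ or in $\{2,\,2+2^{\alpha-1}\}$. A product of two entries vanishes unless both lie in the second set. So the pattern of sets obeys the same rule as for an odd prime, and each entry has two choices within its set. This gives $4^{n-2}\lambda_{n-2}$ sequences. ∎

For instance, the numbers of tight regular polytopes of type $\{6,\dots,6\}$ in ranks $3,4,5,6$ are $3,7,17,41$.
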